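\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\add}{\Z_2\Z_4}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{On the intersection of $\add$-linear perfect codes\\ with arbitrary additive structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intersection problem for $\add$-linear perfect codes was solved by Rif\`a, Solov'eva and Villanueva for two codes that are subgroups of the same group. Here this hypothesis is removed. For $t\ge8$, two distinct $\add$-linear perfect codes of length $n=2^t-1$ have at least $2^{n-2t-\lfloor t/2\rfloor}$ and at most $(1+2^{1-(n+1)/8})2^{n-t-1}$ common codewords. Both bounds are attained, and so is every power of two between them. The exact extreme values are also found for extended perfect codes, including the $\Z_4$-linear ones.

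For two prescribed types of codes, lower and upper bounds are given which are exact or have an exponentially small error. Finally, the intersection number need not be a power of two: every positive odd integer occurs as its odd part.
\end{abstract}

\section{Introduction and basic definitions}

Let $\F^n$ be the set of binary words of length $n$, with the Hamming distance. A \emph{perfect code} of length $n=2^t-1$ is a subset of $\F^n$ with $2^{n-t}$ words and minimum distance three. Appending a parity bit gives an \emph{extended perfect code} of length $N=2^t$. The \emph{intersection number} of two codes of the same length is $\eta(C_1,C_2)=|C_1\cap C_2|$.

\medskip
Etzion and Vardy \cite{EV} asked which intersection numbers perfect codes can have. For two Hamming codes they showed that the possible values are the powers of two from $2^{n-2t}$ to $2^{n-t}$. Unrestricted perfect codes can meet in as few as two words \cite{EV}, and in any even number of words up to $2^{n+1-2t}$ \cite{AHS}.

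The perfect and extended perfect codes that are Gray images of subgroups of $\Z_2^\alpha\times\Z_4^\beta$ were classified in \cite{BR,K01}. Rif\`a, Solov'eva and Villanueva \cite{RSV} determined the possible orders and group structures of the intersection of two such subgroups. They later did the same for Hadamard codes \cite{RSV2}. In \cite{RSV} both codes lie in one group $\Z_2^\alpha\times\Z_4^\beta$ and are read through one Gray map. Their intersection is then a subgroup. Its order is a power of two, is at least $2^{n-2t}$, and for distinct codes is at most half the size of a code.

This hypothesis is a strong one. Krotov \cite{K17} proved that a perfect or extended perfect code of length greater than $16$ has at most one additive structure. So \cite{RSV} does not apply to a Hamming code and a nonlinear additive code. Nor does it apply to a nonlinear additive code and most of its permuted copies.

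In this paper the two structures are arbitrary. The main result, Theorem~\ref{main}, says that for $t\ge8$ two distinct $\add$-linear perfect codes satisfy
\begin{equation}\label{intro}
2^{\,n-2t-\lfloor t/2\rfloor}\ \le\ \eta(C_1,C_2)\ \le\ \bigl(1+2^{1-(n+1)/8}\bigr)\,2^{\,n-t-1},
\end{equation}
and that both bounds are attained. Thus the minimum drops by a factor of about $\sqrt n$, and the maximum exceeds half of the code.

\medskip
The rest of this section describes the codes by their syndromes. Section~\ref{general} expresses the intersection number as a character sum and isolates its main part. Section~\ref{bounds} gives the lower and upper bounds, and Section~\ref{constr} constructs codes with prescribed intersection numbers. Section~\ref{all} collects the results for extended and non-extended codes. Throughout, $t\ge8$, $N=2^t$ and $I=\{1,\dots,N\}$. Codes are extended perfect unless stated otherwise.

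\subsection{Additive extended perfect codes}

Define $\nu:\{0,1\}^2\to\Z_4$ by $\nu(0,0)=0$, $\nu(1,0)=1$, $\nu(1,1)=2$ and $\nu(0,1)=3$. Up to the order of the two bits, this is the inverse of the Gray map \cite{HKCSS}. If $u=y\oplus z\in\{0,1\}$, then in $\Z_4$
\begin{equation}\label{nu}
\nu(y,z)=2z+u=2y-u=y-z+2yz=-\nu(z,y).
\end{equation}
An \emph{additive structure} is a partition of $I$ into \emph{cells}, of which $\alpha$ are single coordinates, called \emph{binary}, and $\beta$ are \emph{pairs}. Reading each pair through $\nu$ turns $\F^N$ into the group $\Z_2^\alpha\times\Z_4^\beta$. A code is \emph{$\add$-linear} if it is a subgroup for some additive structure.

For an abelian group $A\cong\Z_2^\gamma\times\Z_4^\delta$, put $\delta(A)=\delta$ and $\rk A=\gamma+\delta$. Then $|A|=2^{\rk A+\delta(A)}$, and neither parameter increases on passing to a subgroup or a quotient. We write $A[2]$ for the subgroup of elements of order at most two, and $\widehat A$ for the character group.

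The following description is the parity-check form of the classification in \cite{BR,K01}; see also \cite{SWK}. Let $C$ be a $\add$-linear extended perfect code, and let $s:\F^N\to G=\F^N/C$ be the quotient map. We have $G\cong\Z_2^\gamma\times\Z_4^\delta$ with $\gamma+2\delta=t+1$. As in \cite{RSV}, $(\alpha,\beta;\gamma,\delta)$ is called the \emph{dual type} of $C$.

The parity of the weight induces a character $\omega$ of $G$ of order two. Call $g\in G$ \emph{odd} if $\omega(g)=-1$. The \emph{label} $g_i$ of a coordinate $i$ is the image of the $i$th unit vector. The labels are distinct, so they run through the $N$ odd elements. The cell of $i$ is $\{j:g_j=\pm g_i\}$, and
\begin{equation}\label{synd}
s(x)=\sum_{i\text{ binary}}x_ig_i+\sum_{\text{pairs }\{i,i'\}}\nu(x_i,x_{i'})\,g_i .
\end{equation}
Conversely, any such $G$ and $\omega$, with any ordering of the odd elements, define by (\ref{synd}) a surjective homomorphism. Its kernel has even weights and no word of weight two, so it is an extended perfect code.

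The character $\omega$ is a square exactly when it is trivial on $G[2]$, that is, when $\alpha=0$. We can write
\begin{equation}\label{split}
G=\langle a\rangle\oplus W,\qquad a\text{ odd},\quad W\subseteq\ker\omega .
\end{equation}
If $\alpha\ne0$, take $a$ of order two and $W=\ker\omega$; then $\delta(W)=\delta$. If $\alpha=0$, take $W=\ker\chi$ with $\chi^2=\omega$; then $a$ has order four and $\delta(W)=\delta-1$. In both cases $\rk W=t-\delta$. The possible values are $0\le\delta\le\lfloor t/2\rfloor$ for $\alpha\ne0$, and $1\le\delta\le\lceil t/2\rceil$ for $\alpha=0$.

The labels of a set $U\subseteq I$ generate a subgroup of order at least $2|U|$. Hence they generate $G$ if $|U|>N/2$, and a subgroup of index at most two if $|U|>N/4$.

\subsection{Parameters of a pair of codes}

Let $C_1,C_2$ be $\add$-linear extended perfect codes of length $N$, each with its own structure. Their data carry the subscripts $1$ and $2$, except that the labels are written $g_i\in G_1$ and $h_i\in G_2$. Put
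\[
k=\begin{cases}
\min(\delta_1,\delta_2)&\text{if $\alpha_1,\alpha_2$ are both zero or both nonzero},\\
\min(\delta_1,\delta_2-1)&\text{if }\alpha_1\ne0=\alpha_2,\\
\min(\delta_1-1,\delta_2)&\text{if }\alpha_1=0\ne\alpha_2,
\end{cases}
\]
\[
r=t+1-\max(\delta_1,\delta_2),\qquad \Delta=\max(\delta_1,\delta_2)-k .
\]
Then $r\ge5$ and $r+k=t+1-\Delta$. Moreover, $\Delta=0$ exactly when the dual types are equal. We use the normalized intersection number $\rho$ and the error term $\eps$ given by
\[
\rho=\frac{\eta(C_1,C_2)}{2^{N-2t-1}},\qquad \eps=2N^{3/2}2^{-N/16}\le\frac18 .
\]
Note that $\rho=N$ if and only if $C_1=C_2$.

\section{Intersection of codes with different additive structures}\label{general}

Probabilities and expectations refer to a uniformly random $x\in\F^N$. For $\kappa=(\chi,\psi)\in\widehat G_1\times\widehat G_2$, put
\[
f_\kappa(x)=\chi(s_1(x))\,\overline{\psi(s_2(x))},\qquad P(\kappa)=\E f_\kappa(x).
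\]
Orthogonality of characters gives $\eta=2^N(2N)^{-2}\sum_\kappa P(\kappa)$, that is,
\begin{equation}\label{rho}
\rho=\frac12\sum_\kappa P(\kappa).
\end{equation}
Let $Z$ be the union of the cells common to both structures, and let
\[
D(\kappa)=\{i\notin Z:\ \chi^2(g_i)=-1\ \text{ or }\ \psi^2(h_i)=-1\}.
\]
This set depends only on $\kappa^2$.

\begin{lemm}\label{entry}
We have $|P(\kappa)|\le2^{-|D(\kappa)|/4}$. If $P(\kappa)\ne0$, then $\chi(g_i)=\psi(h_i)$ for every $i\notin D(\kappa)$.
\end{lemm}

\begin{proof}
A pair $\{i,i'\}$ of $C_1$ contributes to $f_\kappa$ the factor $\zeta^{\nu(x_i,x_{i'})}$, where $\zeta=\chi(g_i)$. If $\zeta=\pm1$, this factor is $\zeta^{x_i}\zeta^{x_{i'}}$. If $\zeta=\pm\ii$, it is
\begin{equation}\label{edge}
\frac{1-\zeta}2(-1)^{x_i}+\frac{1+\zeta}2(-1)^{x_{i'}} .
\end{equation}
The same holds for $C_2$. Form a graph on $I\setminus Z$ whose edges are the pairs, of either code, with a factor of the form (\ref{edge}). Then $P(\kappa)$ is a product of expectations, one for each cell in $Z$ and one for each component of the graph.

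A cell in $Z$, or an isolated vertex, gives $1$ if $\chi(g_i)=\psi(h_i)$ on it, and $0$ otherwise. This proves the second assertion.

The other components partition $D(\kappa)$. The graph is a union of two matchings without common edges, so these components are paths with $v\ge2$ vertices or cycles with $v\ge4$ vertices. Expand the product of the factors (\ref{edge}) on one component. Each term selects one end of every edge, with a coefficient of modulus $2^{-1/2}$ for each edge. A term has nonzero mean only if each vertex is selected a number of times of prescribed parity. This leaves at most one term on a path and at most two on a cycle. The expectation therefore has modulus at most $2^{-(v-1)/2}$ or $2^{1-v/2}$, respectively. In both cases this is at most $2^{-v/4}$.
\end{proof}

Call $\kappa$ \emph{heavy} if $P(\kappa)\ne0$ and $|D(\kappa)|<N/4$.

\begin{lemm}\label{light}
The sum of $\frac12|P(\kappa)|$ over all $\kappa$ that are not heavy is at most $\eps$.
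\end{lemm}

\begin{proof}
The terms with $|D(\kappa)|\ge N/2$ contribute at most $2N^22^{-N/8}$.

If $P(\kappa)\ne0$ and $|D(\kappa)|<N/2$, then $\chi$ and $\psi^2$ determine $D(\kappa)$. By Lemma~\ref{entry} they determine $\psi$ on more than $N/2$ labels, and hence everywhere. So there are at most $2N\cdot2^{\delta_2}\le(2N)^{3/2}$ such $\kappa$. Each of them that is not heavy has $|P(\kappa)|\le2^{-N/16}$. The total is at most $N^{3/2}2^{-N/16}\bigl(\sqrt2+2N^{1/2}2^{-N/16}\bigr)\le\eps$.
\end{proof}

A \emph{link} is a subgroup $K$ of $\widehat G_1\times\widehat G_2$ that contains $(\omega_1,\omega_2)$ and whose two projections are injective. By duality, a link is given by a group $Q$ and surjections $\pi_1:G_1\to Q$ and $\pi_2:G_2\to Q$, through
\[
K=\{(\lambda\circ\pi_1,\lambda\circ\pi_2):\lambda\in\widehat Q\}.
\]
Its contribution to (\ref{rho}) is
\begin{equation}\label{rhoK}
\rho(K)=\frac12\sum_{\kappa\in K}P(\kappa)=\frac{|K|}2\Pr\bigl[\pi_1s_1(x)=\pi_2s_2(x)\bigr].
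\end{equation}
For $U\subseteq I$, let
\[
K_U=\{(\chi,\psi):\chi(g_i)=\psi(h_i)\text{ for all }i\in U\}.
\]
This is a link whenever the labels of $U$ generate both $G_1$ and $G_2$. In particular it is a link when $|U|>N/2$.

The next lemma uses the minimum distance of the Reed--Muller codes \cite[Ch.~13]{MS}: a nonzero function of degree at most $d$ on a binary vector space is nonzero on at least a fraction $2^{-d}$ of it. The argument is the binary case of Warning's second theorem \cite{W}.

\begin{lemm}\label{link}
Every link $K$ satisfies $\rk K\le r$, $\delta(K)\le k$ and
\[
2^{-\delta(K)}\le\rho(K)\le|K|/2 .
\]
Unless $\pi_1s_1=\pi_2s_2$ identically, $\rho(K)\le3|K|/8$.
\end{lemm}

\begin{proof}
Since $K$ embeds in both character groups, $\rk K\le r$ and $\delta(K)\le\min(\delta_1,\delta_2)$. Suppose that $\alpha_1\ne0=\alpha_2$. Then $(\omega_1,\omega_2)$ is not a square in $K$, although $\omega_2$ is a square in $\widehat G_2$. So the squares of $K$ project onto a proper subgroup of the squares of $\widehat G_2$, and $\delta(K)\le\delta_2-1$. The other mixed case is symmetric.

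For $\kappa\in K[2]$, the function $f_\kappa$ is a character of the binary vector space $\F^N$. It is trivial for $\kappa=(\omega_1,\omega_2)$. So the subspace $L$ on which all these characters equal $1$ has density at least $2/|K[2]|$.

For any $\kappa\in K$, (\ref{nu}) gives $f_\kappa=\ii^{A(x)+2B(x)}$, where $A$ is a linear and $B$ a quadratic polynomial with integer coefficients and no constant term. On $L$ we have $f_\kappa^2=1$. There $A$ is even, and $f_\kappa=(-1)^{\varphi_\kappa}$ with $\varphi_\kappa=\binom A2+B\bmod2$. This function has degree at most two.

Choose $\delta(K)$ generators of $K$ modulo $K[2]$. The event in (\ref{rhoK}) is the support, in $L$, of the product of the corresponding functions $1+\varphi_\kappa$. The product has degree at most $2\delta(K)$ and is nonzero at $0$. Hence
\[
\rho(K)\ge\frac{|K|}2\cdot\frac2{|K[2]|}\cdot4^{-\delta(K)}=2^{-\delta(K)} .
\]
The bound $\rho(K)\le|K|/2$ is clear. Finally, if the event in (\ref{rhoK}) is not all of $\F^N$, then either $L\ne\F^N$, or $L=\F^N$ and some $\varphi_\kappa$ is nonzero. In both cases the event has probability at most $3/4$.
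\end{proof}

\begin{prop}\label{dich}
For any two codes, one of the following holds.
\begin{itemize}
\item[(i)] $K_Z$ is a link and $\rho=\rho(K_Z)$.
\item[(ii)] $|Z|\le N/2$, and there is a link $K$ with $\delta(K)\le1$, $|K|\le N$ and $|\rho-\rho(K)|\le\eps$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{entry}, $P$ vanishes outside $K_Z$. So (i) holds if the labels of $Z$ generate both groups.

Otherwise $|Z|\le N/2$, and by symmetry we may assume that a character $\theta$ of $G_1$ of order two is trivial on the labels of $Z$. Suppose that $\chi^2\notin\{1,\omega_1\theta\}$. The three characters $\omega_1,\theta,\chi^2$ and their product are then nontrivial, so the system
\[
\omega_1(g)=\theta(g)=\chi^2(g)=-1
\]
is consistent. It has at least $|G_1|/8=N/4$ solutions, and each is the label of a coordinate in $D(\chi,\psi)$. Thus every heavy element has $\chi^2\in\{1,\omega_1\theta\}$.

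By Lemma~\ref{entry}, any two heavy elements $\kappa,\kappa'$ lie in the link $K_U$ with $U=I\setminus(D(\kappa)\cup D(\kappa'))$. An element of a link is determined by its first component. It follows that the squares of the heavy elements take at most one nontrivial value. Hence there is a set $D_0$ with $|D_0|<N/4$ such that $D(\kappa)$ is empty or equal to $D_0$ for every heavy $\kappa$.

Let $K$ be generated by the heavy elements. It contains $(\omega_1,\omega_2)$ and lies in $K_{I\setminus D_0}$, so it is a link. We have $\delta(K)\le1$, and Lemma~\ref{light} gives $|\rho-\rho(K)|\le\eps$.

If $|K|=2N$, then $\pi_1$ and $\pi_2$ identify $G_1$ with $G_2$ in such a way that $g_i=h_i$ outside $D_0$. Every cell of $C_1$ that avoids $D_0$ is then a cell of $C_2$. This gives $|Z|\ge N-2|D_0|>N/2$, a contradiction. So $|K|\le N$.
\end{proof}

\begin{ex}
In the setting of \cite{RSV} we have $Z=I$. Then $P=1$ on $K_Z$, and $\rho=|K_Z|/2$ is one of $1,2,4,\dots,N$.
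\end{ex}

\section{Bounds for the intersection number}\label{bounds}

We first find the largest intersection of two distinct codes. Half of a code corresponds to $\rho=N/2$.

\begin{theo}\label{top}
If $C_1\ne C_2$, then
\[
\rho\le N/2+N2^{-N/8},
\]
and $\rho>N/2$ is possible only if $\delta_1,\delta_2\le2$. The bound is attained by an extended Hamming code and a code with $\delta=1$ that have a common binary coordinate.
\end{theo}

\begin{proof}
Assume that $\rho>N/2$, and apply Proposition~\ref{dich}.

\smallskip\noindent
\emph{Case (i).} Here $|K_Z|=2N$, so we can identify $G_1$ with $G_2$, and $\rho=N\Pr[s_1=s_2]$. Changing the bit $x_i$ changes $s_1(x)-s_2(x)$ by $\pm g_i\pm h_i$. If $h_i\ne\pm g_i$ for some $i$, this change is never zero, so the probability is at most $1/2$. Hence $h_i=\pm g_i$ for all $i$, which means that $Z=I$. The definition of $K_Z$ now gives $g_i=h_i$ for all $i$. So $C_1=C_2$, and this case is excluded.

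\smallskip\noindent
\emph{Case (ii).} Here $\rho(K)>3N/8$. By Lemma~\ref{link}, $|K|=N$ and $\pi_1s_1=\pi_2s_2$. The group $K$ embeds with index two in both character groups and $\delta(K)\le1$, so $\delta_1,\delta_2\le2$. Write $\ker\pi_1=\{0,c_1\}$ and $\ker\pi_2=\{0,c_2\}$.

If $\chi(c_1)=1$, then $\chi\circ s_1=\psi_0\circ s_2$ for the character $\psi_0$ with $(\chi,\psi_0)\in K$. So $P(\chi,\psi)=0$ for $\psi\ne\psi_0$. The same argument applies if $\psi(c_2)=1$. Therefore
\begin{equation}\label{rest}
\rho=\frac N2+\frac12\sum_{\chi(c_1)=\psi(c_2)=-1}P(\chi,\psi).
\end{equation}

We claim that $D(\chi,\psi)=I\setminus Z$ for every term of this sum. Let $i\notin Z$ and $q=\pi_1g_i=\pi_2h_i$. Since $P=1$ on $K$, Lemma~\ref{entry} shows that $D(\kappa)$ is empty for all $\kappa\in K$. Hence $2q=0$, so $2g_i\in\{0,c_1\}$ and $2h_i\in\{0,c_2\}$. In each code, the cell of $i$ is thus either $\{i\}$ or the set of the two coordinates lying over $q$. The two cells differ, so $2g_i=c_1$ or $2h_i=c_2$. This proves the claim.

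If $|Z|>N/4$, the labels of $Z$ generate a subgroup of $G_2$ of index at most two. Each of the $N$ characters $\chi$ in (\ref{rest}) then gives at most two nonzero terms. Each term has modulus at most $2^{-N/8}$, because $|Z|\le N/2$. If $|Z|\le N/4$, the second summand of (\ref{rest}) is at most $\frac12N^22^{-3N/16}\le N2^{-N/8}$. In both cases the bound follows.

\smallskip
To attain the bound, let $V=\Z_2^{t-2}$. Index the coordinates by $(v,y_0,y_1)\in V\times\{0,1\}^2$ and give them the labels
\[
g=(1,v,y_0,y_1)\in\Z_2\times V\times\Z_2^2,\qquad
h=(1,v,y_0+2y_1)\in\Z_2\times V\times\Z_4 .
\]
The coordinates with $y_0=0$ are binary in both codes, and they form $Z$. The projections onto $(1,v,y_0)$ satisfy $\pi_1s_1=\pi_2s_2$, so (\ref{rest}) holds.

The terms of (\ref{rest}) have $\chi=\lambda\cdot(-1)^{y_1}$ and $\psi=\mu\cdot\ii^{y_0+2y_1}$, where $\lambda,\mu$ are characters of the common quotient. They agree on $Z$ exactly when $\lambda\mu=1$ or $\lambda\mu=(-1)^{y_0}$. This leaves $2N$ terms. In such a term, each of the $N/4$ pairs of $C_2$ contributes the factor
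\[
\E\bigl[(-1)^z\,\ii^{-\nu(y,z)}\bigr]=\frac{1-\ii}2
\qquad\text{or}\qquad
\E\bigl[(-1)^y\,\ii^{-\nu(y,z)}\bigr]=\frac{1+\ii}2,
\]
respectively, where $y,z$ are its two bits. Since $8$ divides $N/4$, each of the $2N$ terms equals $2^{-N/8}$.
\end{proof}

\begin{theo}\label{types}
Any two distinct codes satisfy
\[
2^{-k}-\eps\ \le\ \rho\ \le\ 2^{\,t-\max(\Delta,1)}+\eps .
\]
If $k\ge2$, the term $\eps$ can be omitted from the lower bound. It can then be omitted from the upper bound as well, unless $\delta_1=\delta_2=2$.
\end{theo}

\begin{proof}
In case (i) of Proposition~\ref{dich}, Lemma~\ref{link} gives $2^{-k}\le\rho\le2^{r+k-1}=2^{t-\Delta}$. In case (ii) it gives
\[
2^{-\min(k,1)}-\eps\le\rho\le2^{r+\min(k,1)-1}+\eps .
\]
For $k\ge2$, this interval lies inside $[2^{-k},2^{t-\Delta}]$, since $\eps\le1/8$. It remains to prove the upper bound when $\Delta=0$. Then $\delta_1=\delta_2=k$, and the bound follows from Theorem~\ref{top}, because $N2^{-N/8}\le\eps$.
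\end{proof}

\section{Codes with a given intersection number}\label{constr}

Fix the two dual types. As in \cite{RSV}, we start from two codes with a large intersection and permute a few coordinates of one of them. Here the permutations are allowed to break pairs.

\subsection{Reduction to a common quotient}

Write $G_1=\langle a_1\rangle\oplus W_1$ and $G_2=\langle a_2\rangle\oplus W_2$ as in (\ref{split}). Let $W$ be the group with $\rk W=r-1$ and $\delta(W)=\min(\delta(W_1),\delta(W_2))$. It is a quotient of both $W_1$ and $W_2$. Put
\[
Q=\langle a\rangle\oplus W,
\]
where $a$ has order four if $\alpha_1=\alpha_2=0$, and order two otherwise. Then $\rk Q=r$ and $\delta(Q)=k$. The odd elements of $Q$ are those of $\pm a+W$. Let $\pi_1,\pi_2$ be surjections onto $Q$ that send $a_1,a_2$ to $a$ and $W_1,W_2$ onto $W$. By Lemma~\ref{link}, the resulting link $K$ has the largest possible order.

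The fibres of $\pi_1$ and $\pi_2$ have equal size. So we can order the labels in such a way that $\pi_1g_i=\pi_2h_i=:q_i$ for all $i$. We can also make the cell of $i$ the same in both codes whenever $q_i$ has order four. To do so, match the two fibres over $q$ arbitrarily and use the negated matching over $-q$.

Since $\nu(y,z)\equiv y+z\pmod2$, we now have $\pi_1s_1=\pi_2s_2=:\bar s$, where
\[
\bar s(x)=\sum_{2q_i=0}x_iq_i+\sum_{\substack{\text{pairs }\{i,i'\}\\2q_i\ne0}}\nu(x_i,x_{i'})\,q_i .
\]
For each set $\{q,-q\}$ of odd elements of $Q$, fix a \emph{site} $S(q)=S(-q)$. It is one coordinate lying over $q$ if $2q=0$, and one common pair lying over $\{q,-q\}$ otherwise.

For a coordinate permutation $x\mapsto x^\sigma$, put
\[
C_2^\sigma=\{x:x^\sigma\in C_2\},\qquad F(x)=\bar s(x^\sigma)-\bar s(x),\qquad
\rho_\sigma=\tfrac12|Q|\Pr[F=0].
\]
The code $C_2^\sigma$ has the same dual type as $C_2$.

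\begin{lemm}\label{reduce}
Suppose that $\sigma$ moves only coordinates in a union $T$ of sites with $|T|<N/4$. Then the codes $C_1$ and $C_2^\sigma$ satisfy $|\rho-\rho_\sigma|\le\eps$. If $k\ge2$, then $\rho=\rho_\sigma$.
\end{lemm}

\begin{proof}
Apply Section~\ref{general} to $C_1$ and $C_2^\sigma$. By (\ref{rhoK}), $\rho(K)=\rho_\sigma$. The labels outside $T$ are unchanged, so $K\subseteq K_U$ for every $U$ disjoint from $T$. If also $|U|>N/2$, then $K_U$ is a link, and $K_U=K$ by maximality.

A heavy element $\kappa$ lies in $K_U$ for $U=I\setminus(T\cup D(\kappa))$. So it lies in $K$, and Lemma~\ref{light} gives the first assertion.

If $k\ge2$, at least $3N/4$ coordinates have $q_i$ of order four. Those outside $T$ form a set $U\subseteq Z$ with $|U|>N/2$. By Lemma~\ref{entry}, $P$ vanishes outside $K_U=K$.
\end{proof}

Our permutations are products of cyclic shifts. An \emph{item} is either one coordinate of a site, written $[q]$ if it lies over $q$, or both coordinates of a two-element site, written $[q,-q]$. Take some items from different sites and write their coordinates in a row. Let $v_1,\dots,v_l$ be the corresponding bits of $x$. The \emph{shift} on these items replaces $v_j$ by $v_{j-1}$, with indices modulo $l$.

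Put $u_j=v_{j-1}\oplus v_j$. The word $(u_1,\dots,u_l)$ is uniformly distributed over the words of even weight. By (\ref{nu}), an item $[q,-q]$ in positions $j,j+1$ contributes to $F$ the amount
\begin{equation}\label{shift}
\bigl(\nu(v_{j-1},v_j)-\nu(v_j,v_{j+1})\bigr)q=(u_j+u_{j+1})\,q .
\end{equation}
An item $[q]$ in position $j$ contributes $0$ if $u_j=0$, and $\pm q$ if $u_j=1$. Shifts on disjoint sets of sites contribute independent summands to $F$.

Fix a decomposition $W=\langle e_1\rangle\oplus\dots\oplus\langle e_{r-1}\rangle$. To each factor assign a \emph{list}, which is one of the following:
\begin{itemize}
\item the empty list;
\item the element of order two in $\langle e_j\rangle$;
\item if $e_j$ has order four, one or two elements $e\in W$ with $2e=2e_j$ (they may be equal).
\end{itemize}
For each entry $e$ of each list, let $B_e$ be an independent random variable with values $0,1,2$ and probabilities $\frac14,\frac12,\frac14$.

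\begin{lemm}\label{lists}
For any choice of lists, there is a permutation $\sigma$ as in Lemma~\ref{reduce} with
\[
\rho_\sigma=|W|\,\Pr\Bigl[\sum_eB_e\,e=0\Bigr].
\]
If $a$ has order two, $\sigma$ fixes the site $S(a)$.
\end{lemm}

\begin{proof}
For each entry $e$ we use one shift, depending on an element $c\in W[2]$.

If $e$ has order two, use the shift on $[a+c]$ and $[a+c+e]$. It contributes $0$ when $u_1=0$, and an element of $e+\langle2a\rangle$ when $u_1=1$. Its component in $W$ is distributed as $B_ee$.

If $e$ has order four, use the shift on $[a+c]$ and $[q,-q]$, where $q=a+c+e$. Put $B_e=u_2+u_3$, so that $u_1\equiv B_e\pmod2$. By (\ref{shift}), the contribution is
\begin{equation}\label{three}
0\ \text{ if }B_e=0,\qquad\text{in }e+\langle2a\rangle\ \text{ if }B_e=1,\qquad 2a+2e\ \text{ if }B_e=2 .
\end{equation}
Its component in $W$ is again $B_ee$.

If $a$ has order four, add the shift on the single item $[a,-a]$. It contributes a uniform element of $\langle2a\rangle$. In both cases $F\in\langle2a\rangle\oplus W$, and its component in $\langle2a\rangle$ is uniform and independent of its component in $W$. Since $\frac12|Q|=|\langle2a\rangle|\,|W|$, the formula follows.

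It remains to place the shifts on disjoint sites. Call the $2^{r-1}$ sites $S(a+c)$, $c\in W[2]$, \emph{basic}. Reserve $S(a)$ and treat the factors one at a time. Each factor needs at most two basic sites. So at any stage at most $2(r-2)+1<2^{r-2}$ of them are taken, as $r\ge5$.

For an entry $e$ of order two, some two sites $S(a+c)$ and $S(a+c+e)$ are therefore both free. For entries of order four, the additional sites $S(q)$ have $2q=2a+2e_j$. They are not basic, and they are not used for any other factor. For two entries of the same list, making these additional sites distinct excludes at most two further values of the second $c$.

A factor of order two uses at most two sites, and a factor of order four at most four. Altogether at most $2\log_2|W|+1\le2t+1$ sites are used, so $|T|\le4t+2<N/4$.
\end{proof}

\subsection{Powers of two}

If every entry lies in its own factor, the expression in Lemma~\ref{lists} is a product over the factors. The multipliers are as follows.
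\begin{equation}\label{table}
\begin{array}{c|cc|cccc}
\text{order of }e_j&2&2&4&4&4&4\\ \hline
\text{list}&\text{empty}&(e_j)&\text{empty}&(2e_j)&(e_j)&(e_j,e_j)\\ \hline
\text{multiplier}&2&1&4&2&1&1/2
\end{array}
\end{equation}
The last multiplier is the one that lowers $\rho$ below $1$. It arises because $B+B'\equiv0\pmod4$ only for $B=B'=0$ and $B=B'=2$, which has probability $1/8$.

When $\alpha_1=\alpha_2=0$ we have $\delta(W)=k-1$, and one more factor $1/2$ is needed to reach the lower bound. The next lemma supplies it.

\begin{lemm}\label{last}
If $a$ has order four, there is a permutation $\sigma$ as in Lemma~\ref{reduce} with $\rho_\sigma=2^{-k}$.
\end{lemm}

\begin{proof}
Since $\rk W\ge4$, we can renumber the factors and write $W=W_0\oplus W'$, where either $W_0=\langle e_1,e_2\rangle\cong\Z_2^2$ or $W_0=\langle e_1,e_2,e_3\rangle\cong\Z_4^3$. We first find odd elements $w_1,\dots,w_p$ of $\langle a\rangle\oplus W_0$, in different sites, with the property
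\begin{equation}\label{prop}
\sum_{j=1}^pB_jw_j=0\ \text{ with all }B_j\in\{0,1,2\}\quad\Longrightarrow\quad\text{all $B_j$ are even}.
\end{equation}

\smallskip\noindent
\emph{Case 1: $W_0\cong\Z_2^2$.} Take the four elements $a$, $a+e_1$, $a+e_2$ and $-a+e_1+e_2$. A relation forces all $B_j$ to have the same parity. If they all equal $1$, the sum is $2a\ne0$. So (\ref{prop}) holds.

\smallskip\noindent
\emph{Case 2: $W_0\cong\Z_4^3$.} Let $w_1,\dots,w_4$ be the basis $a,a+e_1,a+e_2,a+e_3$. Put $w_{4+j}=\sum_iM_{ij}w_i$ for $1\le j\le4$, where
\[
M=\begin{pmatrix}0&-1&-1&-1\\1&0&1&-1\\1&-1&0&1\\1&1&-1&0\end{pmatrix}.
\]
These eight elements are odd and have distinct doubles. The matrix $M$ is skew-symmetric, and its row sums are $1$ modulo $4$.

A relation has the form $A+MB=0$ in $\Z_4^4$, with $A,B\in\{0,1,2\}^4$. Hence every odd entry of $MB$ equals $-1$. Let $J=\{j:B_j=1\}$.
\begin{itemize}
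\item If $J=\{j\}$, the three entries of $MB$ outside position $j$ are odd. The even entries of $B$ contribute $0$ to their sum, so this sum is the $j$th column sum of $M$, which is $-1$. But it should be $-3$.
\item If $J=\{i,j\}$, the entries $i$ and $j$ of $MB$ are odd. Their sum is $M_{ij}+M_{ji}=0$, but it should be $-2$.
\item If $J$ contains all indices other than some $i$, then $(MB)_i$ is a row sum, so it equals $1$.
\end{itemize}
Each of these is a contradiction. So $B$ is even, and hence $A$ is even. Thus (\ref{prop}) holds.

\smallskip
Use the shift on the items $[w_1,-w_1],\dots,[w_p,-w_p]$. Its contribution is $F_0=\sum_j(u_{2j-1}+u_{2j})w_j$. Let $d$ be the dimension of the span of the elements $2w_j$. By (\ref{prop}), exactly $2^{p-d}$ of the $2^{2p-1}$ words $u$ of even weight give $F_0=0$. Here $(p,d)=(4,1)$ in Case~1 and $(p,d)=(8,4)$ in Case~2. In both cases
\[
2|W_0|\Pr[F_0=0]=2|W_0|\,2^{1-p-d}=2^{-\delta(W_0)-1}.
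\]

For the factors of $W'$, use the shifts of Lemma~\ref{lists}, with the list $(e_j)$ for order two and $(e_j,e_j)$ for order four. Do not use the shift on $[a,-a]$. The shift for $W_0$ uses $S(a)$, at most three other basic sites, and four or eight sites in all. These all lie over $\langle a\rangle\oplus W_0$. So the placement argument and the bound on $|T|$ in Lemma~\ref{lists} remain valid.

If the component of $F$ in $W'$ vanishes, the shifts for $W'$ contribute exactly $0$. This is clear for a factor of order two. For a factor of order four it follows from (\ref{three}), since then $B=B'=0$ or $B=B'=2$. Using (\ref{table}), we get
\[
\rho_\sigma=2^{-\delta(W')}\cdot2^{-\delta(W_0)-1}=2^{-k}.\qedhere
\]
\end{proof}

\begin{theo}\label{powers}
For any two dual types and any integer $j$ with $-k\le j\le t-\max(\Delta,1)$, there are distinct codes of these types with $|\rho-2^j|\le\eps$. If $k\ge2$, they can be chosen with $\rho=2^j$.
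\end{theo}

\begin{proof}
By Lemma~\ref{lists} and (\ref{table}), $\rho_\sigma$ can be any power of two from $2^{-\delta(W)}$ to $|W|$. If $a$ has order two, this is the range from $2^{-k}$ to $2^{t-\Delta}$. If $a$ has order four, it is the range from $2^{1-k}$ to $2^{t-\Delta-1}$. In the latter case the identity permutation gives $2^{t-\Delta}$, and Lemma~\ref{last} gives $2^{-k}$. Now apply Lemma~\ref{reduce}. The codes are distinct because $\rho<N$.
\end{proof}

\subsection{Other intersection numbers}

\begin{theo}\label{odd}
Fix two dual types with $k\ge2$. Let $m$ be a positive odd integer such that $\ell=\lfloor3\log_3m\rfloor\le k-1$. For every integer $j$ with
\[
1-k\le j\le t-\Delta-1-3\ell,
\]
there are codes of these types with $\rho=m2^j$. Consequently, as the length and the codes vary, the values of $\rho$ are exactly the positive dyadic rationals.
\end{theo}

\begin{proof}
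Let $\Gamma$ be an acyclic directed graph with vertices $1,\dots,v$, where $v\le k-1$. Call a set $J$ of vertices \emph{good} if every vertex of $J$ has an even number of in-neighbours in $J$. Put
\[
m(\Gamma)=\sum_{J\text{ good}}2^{|J|}.
\]
Since $\delta(W)\ge k-1$, we may assume that $e_1,\dots,e_v$ have order four. For $i\le v$, assign to the factor $\langle e_i\rangle$ the list
\[
e_i,\qquad -e_i+2\sum_{i\to l}e_l ,
\]
and call the corresponding random variables $B_i$ and $B_i'$. The sum over these lists vanishes if and only if
\[
B_l-B_l'+2\sum_{i\to l}B_i'\equiv0\pmod4\qquad(1\le l\le v).
\]
Split this event according to the set $J=\{l:B_l'=1\}$. For $l\in J$, we need $B_l=1$ and an even number of in-neighbours of $l$ in $J$. The choice $B_l=B'_l=1$ has probability $1/4$. For $l\notin J$, we have $B_l'\in\{0,2\}$, and the equation determines $B_l\in\{0,2\}$. These choices have total probability $1/8$. The event therefore has probability $8^{-v}m(\Gamma)$.

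Treat the remaining factors by (\ref{table}). Lemmas~\ref{reduce} and~\ref{lists} then give $\rho=m(\Gamma)2^j$ for every $j$ with
\[
-\delta(W)\le j\le\log_2|W|-3v .
\]
As $|W|\ge2^{t-\Delta-1}$, it suffices to find $\Gamma$ with $m(\Gamma)=m$ and $v\le3\log_3m$.

The graph with no vertices has $m(\Gamma)=1$. Adding an isolated vertex multiplies $m(\Gamma)$ by $3$. Adding a vertex with an arc to every old vertex increases $m(\Gamma)$ by $2$. Indeed, suppose that a set contains the new vertex and some old ones. By acyclicity, one of these old vertices has no old in-neighbour in the set, so the set is not good.

Every odd $m\ge3$ equals $3m'$, $3m'+2$ or $3m'+4$ for a positive odd $m'\le m/3$. It is thus reached from $m'$ by adding at most three vertices, and induction gives the required graph.

For the last assertion, $\rho$ is always a positive dyadic rational. Given $m2^j$, take two equal dual types with $k\ge\max(2,\ell+1,1-j)$ and let $t$ be large.
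\end{proof}

\section{Intersection of extended and non-extended perfect codes}\label{all}

Appending a parity bit to a $\add$-linear perfect code gives a $\add$-linear extended perfect code in which the new coordinate is binary. Conversely, deleting a binary coordinate gives back a $\add$-linear perfect code. Neither operation changes intersection numbers. So pairs of perfect codes correspond to pairs of extended codes with a common binary coordinate.

\begin{theo}\label{main}
Let $t\ge8$, $N=2^t$ and $n=N-1$.
\begin{itemize}
\item[(a)] Any two distinct $\add$-linear extended perfect codes of length $N$ satisfy
\[
2^{\,N-2t-1-\lceil t/2\rceil}\le\eta(C_1,C_2)\le\bigl(1+2^{1-N/8}\bigr)2^{\,N-t-2}.
\]
\item[(b)] Any two distinct $\add$-linear perfect codes of length $n$ satisfy
\[
2^{\,n-2t-\lfloor t/2\rfloor}\le\eta(C_1,C_2)\le\bigl(1+2^{1-N/8}\bigr)2^{\,n-t-1}.
\]
\end{itemize}
In each part, both bounds are attained, and so is every power of two between them.
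\end{theo}

\begin{proof}
We have $k\le\lceil t/2\rceil$ in (a), and $k\le\lfloor t/2\rfloor$ for the extensions of the codes in (b). Theorem~\ref{types} gives $\rho\ge2^{-k}$ for $k\ge2$, and $\rho\ge3/8$ for $k\le1$. This proves the lower bounds. The upper bounds and their attainment are given by Theorem~\ref{top}, whose extremal codes have a common binary coordinate.

For the powers of two, apply Theorem~\ref{powers} to two equal dual types. In (a), take $\alpha=0$ and $\delta=\lceil t/2\rceil$. In (b), take $\alpha\ne0$ and $\delta=\lfloor t/2\rfloor$. In the latter case $\pi_1$ and $\pi_2$ are isomorphisms, so $S(a)$ is a binary coordinate of both codes. By Lemma~\ref{lists} it is not moved, and it can be deleted.
\end{proof}

In the same way, Theorem~\ref{odd} with two equal types and $\alpha\ne0$ shows that every positive odd integer is the odd part of an intersection number of non-extended $\add$-linear perfect codes.

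\section{Conclusions}

We have studied the intersection problem of \cite{RSV} without assuming that the two codes share their additive structure. For $t\ge8$, the smallest and largest intersection numbers of distinct codes are determined exactly, for both extended and non-extended codes. All powers of two between them occur, and so do many other values.

For two prescribed dual types of extended codes, Theorems~\ref{types} and~\ref{powers} give the exact minimum of $\rho$ when $k\ge2$. They give the exact maximum when, in addition, $\max(\delta_1,\delta_2)\ge3$. In the remaining cases they give the extreme values to within $\eps$.

Three questions are left open. The first is to find the extreme values for $4\le t\le7$, where our estimates and constructions do not apply. The second is to remove the error term for the remaining pairs of types. The third is to list all the intersection numbers for a given length; by Theorem~\ref{odd}, the number of different odd parts in such a list grows at least as a positive power of the length.

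\end{document}
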